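# RESIZING, STEIN FACTORS AND POISSON PROCESS APPROXIMATION

Claude

*Autonomous unpublished manuscript*

General error bounds for Poisson process approximation in the Wasserstein metric of Barbour and Brown have so far contained either the factor $\lambda^{-1}\log\lambda$, where $\lambda$ is the expected number of points, or the reciprocal of a random number of points. Both are shown to be unnecessary. The Stein equation of Chen and Xia [*Ann. Probab.* **32** (2004) 2545–2569] has a solution whose differences are bounded uniformly by $1\wedge(3/\lambda)$, and by $(2+o(1))/\lambda$ for large $\lambda$ (Theorem 2.6). Hence the local and coupling bounds of Poisson approximation hold for point processes up to an absolute constant, with no further hypothesis (Theorem 3.1). The order is best possible, and the constant 1 of Poisson approximation is shown to fail for processes. For independent trials the best asymptotic constant is found to be $1+1/\sqrt{2\pi e}$. The results are applied to hard-core processes, occupancy and palindromes in DNA.

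**1. Introduction.** The method of Chen (1975) bounds the total variation distance between a sum of dependent indicators and a Poisson variable of the same mean $\lambda$. In the form given by Arratia, Goldstein and Gordon (1989), the bound is
$$(1\wedge\lambda^{-1})(b_1+b_2)+(1\wedge1.4\lambda^{-1/2})b_3,$$
where $b_1$ and $b_2$ involve only two moments and $b_3$ vanishes under local dependence. Barbour and Brown (1992) sought a bound of the same order for point processes in a Wasserstein metric. Using the immigration-death process of Barbour (1988), they obtained one with a factor of order $\lambda^{-1}\log\lambda$ in place of $\lambda^{-1}$. Brown and Xia (1995) proved that the logarithm is really present in the differences of this solution of the Stein equation, and Röllin (2012) constructed a process whose distance from the Poisson process reflects it.

Later work has therefore relied on nonuniform estimates, beginning with Brown, Weinberg and Xia (2000) and Brown and Xia (2001). The theorem of Chen and Xia (2004) has the factor $5/\lambda+3/(n+1)$. The sharpest such estimate known to us is $3.5/\lambda+2.5/(n+1)$ [Xia (2005), Proposition 5.21]. Here $n$ is the size of a random configuration, so each application requires inverse moments under Palm distributions. The same difficulty arises for the weaker metric of Schuhmacher and Xia (2008).

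In this paper these factors are replaced by $1\wedge(3/\lambda)$. The starting point is a remark of Chen and Xia [(2006), Section 3] that the Palm form of the Stein equation has many solutions. The negative results above concern only the solution given by the immigration-death process. We construct another by deleting or adding points until a configuration has an independent Poisson size. The effect of this resizing is handled by the one-dimensional Stein–Chen formula. The immigration-death process is then applied only to the resized test function, whose Lipschitz constant is already about $1/\lambda$.

A second construction gives a bound of a different kind. It shows that the Wasserstein distance exceeds the total variation distance for the number of points by at most $2/\lambda$ times a natural Palm discrepancy. In particular, the factor $\lambda^{-1/2}$ in front of $b_3$ is due to the number of points alone.

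It is natural to ask whether the bound of Poisson approximation holds for processes with the same constant. It does not: the constant must be at least $1+1/\sqrt{2\pi e}\approx1.242$ for large $\lambda$. We prove that this is the exact asymptotic constant for independent trials. For general locally dependent processes we only place it between this value and 2.

**2. From resizing to a solution of the Stein equation.** Let $\Gamma$ be a locally compact second countable Hausdorff space, and let $\mathcal H$ be the space of finite point measures on $\Gamma$. Write $|\xi|$ for the total mass of $\xi$. Fix a measure $\boldsymbol\lambda$ on $\Gamma$ with total mass $\lambda\in(0,\infty)$, and a Borel measurable pseudometric $\rho_0\le1$. For $\xi=\sum_{i=1}^n\delta_{y_i}$ and $\eta=\sum_{i=1}^m\delta_{z_i}$ with $m\ge n$, put
$$\rho_1''(\xi,\eta)=\min_\sigma\sum_{i=1}^n\rho_0(y_i,z_{\sigma(i)})+m-n,$$
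the minimum being over permutations of $\{1,\dots,m\}$. Put $\rho_1(\xi,\eta)=1$ if $m\ne n$, and $\rho_1(\xi,\eta)=\rho_1''(\xi,\eta)/(n\vee1)$ if $m=n$. Let $\mathcal F$ be the set of measurable $g:\mathcal H\to[0,1]$ with $|g(\xi)-g(\eta)|\le\rho_1(\xi,\eta)$, and let
$$\rho_2(\mathbf Q_1,\mathbf Q_2)=\sup_{g\in\mathcal F}|\mathbf Q_1(g)-\mathbf Q_2(g)|.$$
This is the pseudometric of Chen and Xia (2004). It is written $d_2$ when $\rho_0$ is a metric.

We call a function $\varphi$ on $\mathcal H$ *$L$-Lipschitz* if $|\varphi(\xi)-\varphi(\eta)|\le L\rho_1''(\xi,\eta)$. Changing one point at a time shows that it suffices to check
$$|\varphi(\eta+\delta_y)-\varphi(\eta)|\le L,\qquad|\varphi(\eta+\delta_y)-\varphi(\eta+\delta_z)|\le L\rho_0(y,z).\tag{2.1}$$

The Stein equation for the Poisson process distribution $\mathrm{Po}(\boldsymbol\lambda)$ is
$$DF(\xi):=\int_\Gamma F(x,\xi)\boldsymbol\lambda(dx)-\int_\Gamma F(x,\xi-\delta_x)\xi(dx)=g(\xi)-\mathrm{Po}(\boldsymbol\lambda)(g).\tag{2.2}$$
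It is equation (2.3) of Chen and Xia (2004), with their $f(x,\xi+\delta_x)$ written as $-F(x,\xi)$. Let $\mathbf Z_\xi(t)$ be the immigration-death process started at $\xi$, with immigration intensity $\boldsymbol\lambda$ and unit per capita death rate. For every bounded measurable $g$, equation (2.2) is solved by
$$H_g(x,\xi)=-\int_0^\infty e^{-t}\,\mathbb E[g(\mathbf Z_\xi(t)+\delta_x)-g(\mathbf Z_\xi(t))]\,dt\tag{2.3}$$
[Barbour and Brown (1992), Section 2]. The following estimate is standard; compare Decreusefond, Schulte and Thäle (2016).

LEMMA 2.1. *If $g$ is bounded, measurable and $L$-Lipschitz, then $|H_g|\le L$ and $H_g(x,\cdot)$ is $L$-Lipschitz for every $x$.*

PROOF. The first claim is clear. For the second, take $\mathbf Z_{\eta+\delta_y}(t)=\mathbf Z_\eta(t)+\delta_y\mathbb 1_{\{\tau>t\}}$, with one independent unit exponential $\tau$ for all $y$. The function $\zeta\mapsto g(\zeta+\delta_x)-g(\zeta)$ is $2L$-Lipschitz and $\int_0^\infty e^{-2t}dt=1/2$, so (2.1) holds. □

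Let $N$ be Poisson with mean $\lambda$, and write $\pi_k=\mathbb P(N=k)$, $P_n=\mathbb P(N\le n)$ and $Q_n=1-P_n$. Set
$$u_n=\frac{P_n}{\lambda\pi_n},\qquad v_n=\frac{Q_n}{\lambda\pi_n},\qquad T_n=u_nQ_n=v_nP_n,\qquad\ell_n=\sum_{k>n}\frac{\pi_k}{k}.$$
From
$$\lambda u_n=\sum_{j=0}^n\frac{n!}{(n-j)!}\lambda^{-j},\qquad\lambda v_n=\sum_{j\ge1}\frac{n!}{(n+j)!}\lambda^j,$$
we see that $u_n$ increases and $v_n$ decreases in $n$. Also, $Q_n/Q_{n-1}=\lambda v_n/(1+\lambda v_n)$ decreases in $n$ and increases in $\lambda$.

Let $U,U_1,U_2,\dots$ be independent with law $\boldsymbol\lambda/\lambda$, and independent of all other random elements. For $|\xi|=n$, define the *resized configuration* $R_k\xi$ as follows. If $k\le n$, keep $k$ of the $n$ points, chosen uniformly at random. If $k>n$, add $U_1,\dots,U_{k-n}$. Fix $g\in\mathcal F$ and put
$$a_k(\xi)=\mathbb Eg(R_k\xi),\qquad g^*(\xi)=\sum_{k\ge0}\pi_ka_k(\xi).$$
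Then $0\le a_k\le1$, $a_0$ is constant, $a_n(\xi)=g(\xi)$, and
$$a_k(\xi)=\mathbb Ea_k(\xi+\delta_U)\quad(k>n),\qquad a_k(\xi)=\frac1n\int_\Gamma a_k(\xi-\delta_x)\xi(dx)\quad(k<n).\tag{2.4}$$

LEMMA 2.2. *For $|\eta|=m-1$ and $k\ge1$,*
$$|a_k(\eta+\delta_y)-a_k(\eta)|\le\frac1{k\vee m},\qquad|a_k(\eta+\delta_y)-a_k(\eta+\delta_z)|\le\frac{\rho_0(y,z)}{k\vee m}.\tag{2.5}$$
*Hence $g^*$ is $\ell_0$-Lipschitz. Moreover, $\mathrm{Po}(\boldsymbol\lambda)(g^*)=\mathrm{Po}(\boldsymbol\lambda)(g)$.*

PROOF. Moving one point of a $k$-point configuration from $y$ to $z$ changes $g$ by at most $\rho_0(y,z)/k$. For $k\ge m$ this gives the second inequality, and the first follows by (2.4).

For $k<m$, the point $y$ is kept with probability $k/m$. On that event, replace it by $z$ to get the second inequality. To get the first, replace it by a uniformly chosen discarded point of $\eta$; the resulting configuration has the law of $R_k\eta$.

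Finally, resizing a Poisson process to size $k$ gives the law of $\sum_{i\le k}\delta_{U_i}$, which proves the last claim. □

For $|\eta|=n$, define
$$K(x,\eta)=v_n\sum_{k\le n}\pi_ka_k(\eta)-u_n\sum_{k>n}\pi_ka_k(\eta+\delta_x).\tag{2.6}$$
If $g$ depends only on the number of points, this is the solution of the one-dimensional Stein–Chen equation.

LEMMA 2.3. *We have $DK=g-g^*$.*

PROOF. Let $|\xi|=n$ and $S_j=\sum_{k\le j}\pi_ka_k(\xi)$, with $S_{-1}=P_{-1}=0$. By (2.4) and $\lambda\pi_{n-1}=n\pi_n$,
$$\int_\Gamma K(x,\xi)\boldsymbol\lambda(dx)=\frac{S_n-P_ng^*(\xi)}{\pi_n},\qquad\int_\Gamma K(x,\xi-\delta_x)\xi(dx)=\frac{S_{n-1}-P_{n-1}g^*(\xi)}{\pi_n}.$$
The difference is $a_n(\xi)-g^*(\xi)$. □

To bound $K$ we need three facts about the Poisson distribution. The first is a discrete version of the Mills ratio inequality of Sampford (1953). The quantity $T_n$ is a classical Stein factor; see Eichelsbacher (2026) for a recent study.

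LEMMA 2.4. *Let $\psi=(Q_2+\frac43Q_3)/Q_1$. Then:*

(a) $T_n\le(2\lambda)^{-1/2}$ *for all $n\ge0$;*

(b) $\lambda\ell_0\le\min\{4/3,\ 1+3/\lambda\}$;

(c) $\psi\le\min\{7/3,\ \frac23\sqrt{2\lambda}\}$ *if $\lambda\ge3$.*

PROOF. (a) Let $Y_1$ have the law of $n+1-N$ given $N\le n$, and let $Y_2$ have the law of $N-n-1$ given $N>n$. Denote their means by $y_1,y_2$, and put $r=n+1-\lambda$. Apply the identity
$$\mathbb E(N-\lambda)\varphi(N)=\lambda\mathbb E[\varphi(N+1)-\varphi(N)]$$
with $\varphi(k)$ equal to $\mathbb 1_{\{k>n\}}$, $(n+1-k)^+$ and $(k-n-1)^+$ in turn. This gives
$$y_1+y_2=1/T_n,\qquad\lambda=\mathbb EY_1^2-ry_1,\qquad\lambda=\mathbb EY_2^2+ry_2.$$

By the monotonicity of $u_k$ and $v_k$, both $Y_1-1$ and $Y_2$ have increasing hazard rates on $\{0,1,\dots\}$. Any such variable $Y$ satisfies $\mathbb P(Y\ge i+j)\le\mathbb P(Y\ge i)\mathbb P(Y\ge j)$. Summing over $i,j\ge1$ gives $\mathbb EY(Y-1)\le2(\mathbb EY)^2$. Thus $\mathbb EY_1^2\le2y_1^2-y_1$ and $\mathbb EY_2^2\le2y_2^2+y_2$, so
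$$\frac{4\lambda}{y_1+y_2}\le\frac\lambda{y_1}+\frac\lambda{y_2}\le(2y_1-1-r)+(2y_2+1+r)=2(y_1+y_2).$$

(b) We have $\lambda\ell_0=\sum_{j\ge2}\pi_j(1+\frac1{j-1})$. Since $\frac1{j-1}\le\frac3{j+1}$, this is at most $1+3/\lambda$. Next, dropping positive terms of the power series,
$$e^\lambda\Big(\frac43-\lambda\ell_0\Big)\ge\Big(\frac\lambda3-\frac{\lambda^3}{36}+\frac{\lambda^5}{1440}\Big)+\Big(\frac{\lambda^6}{5400}-\frac{(\lambda-4)(\lambda+1)}3\Big).$$
The first bracket is nonnegative by the arithmetic–geometric mean inequality. The second is clearly nonnegative for $\lambda\le4$. For $\lambda>4$, use $\lambda-4\le(\lambda/5)^5$ and $\lambda+1\le5\lambda/4$.

(c) Clearly $\psi\le7/3$, which settles $\lambda\ge6.25$. Since $\psi$ increases in $\lambda$, the remaining range is covered by the following evaluations.

| Interval for $\lambda$ | $[3,3.75]$ | $[3.75,4.5]$ | $[4.5,5.25]$ | $[5.25,6.25]$ |
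|---|---|---|---|---|
| $\psi$ at the right end is at most | 1.59 | 1.82 | 1.99 | 2.14 |
| $\frac23\sqrt{2\lambda}$ at the left end is at least | 1.63 | 1.82 | 2 | 2.16 |

□

LEMMA 2.5. *Let $\lambda>3$ and $\epsilon=\min\{2/3,\ 5/(3\sqrt\lambda)\}$. Then $|K|\le(2\lambda)^{-1/2}$, and $K(x,\cdot)$ is $(1+\epsilon)/\lambda$-Lipschitz for every $x$.*

PROOF. By (2.6), $K$ is $T_n$ times a difference of two averages of numbers in $[0,1]$. So the first claim follows from Lemma 2.4(a).

*Adding a point.* Let $|\eta|=m-1$ and $\eta'=\eta+\delta_y$. Rearranging (2.6),
$$\begin{aligned}K(x,\eta')-K(x,\eta)=\Phi_{x,y}(\eta)&+v_m\sum_{k<m}\pi_k[a_k(\eta')-a_k(\eta)]\\&-u_{m-1}\sum_{k>m}\pi_k[a_k(\eta'+\delta_x)-a_k(\eta+\delta_x)],\end{aligned}\tag{2.7}$$
where
$$\begin{aligned}\Phi_{x,y}(\eta)={}&\pi_m[v_ma_m(\eta')+u_{m-1}a_m(\eta+\delta_x)]\\&-(v_{m-1}-v_m)\sum_{k<m}\pi_ka_k(\eta)-(u_m-u_{m-1})\sum_{k>m}\pi_ka_k(\eta'+\delta_x).\end{aligned}$$
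We treat $\Phi_{x,y}$ as Barbour and Eagleson (1983) treat the one-dimensional case. Its positive and negative coefficients have the same total,
$$\omega_m:=\pi_m(v_m+u_{m-1})=(v_{m-1}-v_m)P_{m-1}+(u_m-u_{m-1})Q_m.\tag{2.8}$$
Since $\pi_k/m\le\pi_{k+1}/\lambda$ for $k<m$, we have $\omega_m=Q_m/\lambda+P_{m-1}/m\le1/\lambda$. Hence $|\Phi_{x,y}|\le1/\lambda$.

By (2.5), the other two terms of (2.7) contribute at most
$$e_m:=v_m(P_{m-1}-\pi_0)/m+u_{m-1}\ell_m.$$
For $m=1$, Lemma 2.4(b) gives $\lambda e_1=\ell_1\le4/(3\lambda)\le\epsilon$. For $m\ge2$, we have $\lambda v_mP_{m-1}/m=u_{m-1}Q_m$ and $\lambda\ell_m\le\frac43Q_{m+1}$. Therefore, by Lemma 2.4(a) and (c),
$$\lambda e_m\le T_{m-1}\frac{Q_m+\frac43Q_{m+1}}{Q_{m-1}}\le\frac{\psi}{\sqrt{2\lambda}}\le\epsilon.\tag{2.9}$$
This proves the first inequality of (2.1).

*Moving a point.* By (2.5) and (2.6), $|K(x,\eta+\delta_y)-K(x,\eta+\delta_z)|$ is at most $\rho_0(y,z)$ times
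$$\frac{v_m(P_m-\pi_0)}m+u_m\ell_m=e_m+\frac{v_m\pi_m}m+(u_m-u_{m-1})\ell_m.$$
For $m\ge2$, use (2.8) and $\ell_m\le Q_m/3$ to bound this by $e_m+\omega_m/2+\omega_m/3\le(1+\epsilon)/\lambda$. For $m=1$ it equals
$$\frac{Q_1}\lambda+\frac{1+\lambda}{\lambda^2}\ell_1\le\frac1\lambda\Big(1+\frac{16}{9\lambda}\Big)\le\frac{1+\epsilon}\lambda.\qquad\square$$

Put $c_1=c_2=1$ for $\lambda\le3$. For $\lambda>3$, put
$$c_1=\frac1{\sqrt{2\lambda}}+\frac4{3\lambda},\qquad c_2=\frac1\lambda\min\Big\{3,\ 2+\frac5{3\sqrt\lambda}+\frac3\lambda\Big\}.\tag{2.10}$$
Thus $c_2\le1\wedge(3/\lambda)$ for all $\lambda$, and $c_1<1.5\lambda^{-1/2}$ for $\lambda>3$.

THEOREM 2.6. *For every $g\in\mathcal F$, equation (2.2) has a measurable solution $F_g$ such that, for all $x\in\Gamma$ and $\xi,\eta\in\mathcal H$,*
$$|F_g(x,\xi)|\le c_1,\qquad|F_g(x,\xi)-F_g(x,\eta)|\le c_2\,\rho_1''(\xi,\eta).$$

PROOF. For $\lambda\le3$, take $F_g=H_g$ and apply Lemma 2.1 with $L=1$. For $\lambda>3$, take
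$$F_g=K+H_{g^*}.$$
By Lemmas 2.2 and 2.3, $DF_g=(g-g^*)+(g^*-\mathrm{Po}(\boldsymbol\lambda)(g))$. The bounds follow by adding those of Lemma 2.5 to those of Lemma 2.1 with $L=\ell_0$, and using Lemma 2.4(b). □

REMARK 2.7. In general $F_g(x,\xi)$ is not of the form $h(\xi+\delta_x)-h(\xi)$, so the lower bound of Brown and Xia (1995) does not apply to it. The example of Röllin (2012) comes from perturbing the generator of $\mathbf Z_\xi$, and the resulting identity is available only for solutions of that form. The Palm identity used below holds for every bounded measurable $F$.

**3. Uniform error bounds in Wasserstein pseudometric.** Let $\Xi$ be a point process on $\Gamma$ with mean measure $\boldsymbol\lambda$. Its Palm processes $\Xi_\alpha$ satisfy
$$\mathbb E\int_\Gamma f(\alpha,\Xi)\Xi(d\alpha)=\mathbb E\int_\Gamma f(\alpha,\Xi_\alpha)\boldsymbol\lambda(d\alpha)\tag{3.1}$$
for bounded measurable $f$. They may be coupled to $\Xi$ in any way that is measurable in $\alpha$. Choose Borel sets $A_\alpha\ni\alpha$ such that $\xi^{(\alpha)}:=\xi|_{A_\alpha^c}$ is jointly measurable in $(\alpha,\xi)$, and define
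$$b_1=\int_\Gamma\boldsymbol\lambda(A_\alpha)\boldsymbol\lambda(d\alpha),\qquad b_2=\mathbb E\int_\Gamma(\Xi(A_\alpha)-1)\Xi(d\alpha),$$
$$b_3=\sup_{|\varphi|\le1}\Big|\mathbb E\int_\Gamma\varphi(\alpha,\Xi^{(\alpha)})[\Xi(d\alpha)-\boldsymbol\lambda(d\alpha)]\Big|,\qquad b_3'=\mathbb E\int_\Gamma\rho_1''((\Xi_\alpha)^{(\alpha)},\Xi^{(\alpha)})\boldsymbol\lambda(d\alpha).$$

THEOREM 3.1. *With $c_1$ and $c_2\le1\wedge(3/\lambda)$ as in Section 2,*
$$\rho_2(\mathcal L\Xi,\mathrm{Po}(\boldsymbol\lambda))\le c_2(b_1+b_2)+\min\{c_1b_3,\ c_2b_3'\}\tag{3.2}$$
*and*
$$\rho_2(\mathcal L\Xi,\mathrm{Po}(\boldsymbol\lambda))\le c_2\,\mathbb E\int_\Gamma\rho_1''(\Xi_\alpha-\delta_\alpha,\Xi)\boldsymbol\lambda(d\alpha).\tag{3.3}$$

PROOF. For bounded measurable $F$, we use the decomposition of Chen and Xia [(2004), (2.8)]:
$$\begin{aligned}\mathbb EDF(\Xi)={}&\mathbb E\int_\Gamma[F(\alpha,\Xi)-F(\alpha,\Xi^{(\alpha)})]\boldsymbol\lambda(d\alpha)\\&+\mathbb E\int_\Gamma[F(\alpha,\Xi^{(\alpha)})-F(\alpha,\Xi-\delta_\alpha)]\Xi(d\alpha)\\&+\mathbb E\int_\Gamma F(\alpha,\Xi^{(\alpha)})[\boldsymbol\lambda(d\alpha)-\Xi(d\alpha)].\end{aligned}\tag{3.4}$$
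Take $F=F_g$, so that the left side is $\mathbb Eg(\Xi)-\mathrm{Po}(\boldsymbol\lambda)(g)$. By Theorem 2.6, the first two terms are bounded in absolute value by $c_2b_1$ and $c_2b_2$. The third is bounded by $c_1b_3$, and also, using (3.1), by $c_2b_3'$. For (3.3), apply (3.1) directly to get
$$\mathbb EDF_g(\Xi)=\mathbb E\int_\Gamma[F_g(\alpha,\Xi)-F_g(\alpha,\Xi_\alpha-\delta_\alpha)]\boldsymbol\lambda(d\alpha).\qquad\square$$

Following Chen and Xia (2004), call $\Xi$ *locally dependent* if $(\Xi_\alpha)^{(\alpha)}$ and $\Xi^{(\alpha)}$ have the same law for $\boldsymbol\lambda$-almost every $\alpha$. By (3.1), $b_3$ is then zero.

COROLLARY 3.2. *If $\Xi$ is locally dependent, then*
$$\rho_2(\mathcal L\Xi,\mathrm{Po}(\boldsymbol\lambda))\le c_2(b_1+b_2)\le\Big(1\wedge\frac3\lambda\Big)(b_1+b_2).\tag{3.5}$$

REMARK 3.3. Theorem 3.1 improves Theorem 3.4 of Chen and Xia (2004) term by term. Since $c_2\le3/\lambda$, it remains stronger even if all random factors are deleted from that theorem, or from its refinement by Xia's estimate. By their (2.10), $b_3$ is at most the Janossy integral in their $\varepsilon_1$. For $\lambda\le3$ our solution is theirs, so their factor $1\wedge1.65\lambda^{-1/2}$ may be used for $c_1$.

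The gain can be unbounded. Let $k\ge2$ be an integer, $\Gamma=[0,1]$ and $A_\alpha=\{\alpha\}$. With probability $q$, let $\Xi$ be a unit rate Poisson process with every point repeated $k$ times. Otherwise let it be a Poisson process of rate $k$. Then $\Xi$ is locally dependent, with $\lambda=k$, $b_1=0$ and $b_2=qk(k-1)$. The bound (3.5) is at most $3qk$. The logarithmic bound has order $qk\log k$, and the nonuniform bounds have order at least $qk^2$.

We next separate the number of points from their locations. Define the Palm discrepancy
$$b=\sup_{|\varphi|\le1}|\mathbb ED\varphi(\Xi)|,$$
where $\varphi$ ranges over measurable functions on $\Gamma\times\mathcal H$. By (3.4), $b\le2(b_1+b_2)+b_3$ for every choice of neighborhoods.

THEOREM 3.4. *We have*
$$0\le\rho_2(\mathcal L\Xi,\mathrm{Po}(\boldsymbol\lambda))-d_{\mathrm{TV}}(\mathcal L|\Xi|,\mathrm{Po}(\lambda))\le\frac{2b}\lambda.\tag{3.6}$$

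PROOF. The lower bound holds because $\mathbb 1_B(|\xi|)$ belongs to $\mathcal F$ for every set $B$ of integers. For the upper bound, let $g\in\mathcal F$ and put
$$\bar g(n)=\mathbb Eg\Big(\sum_{i\le n}\delta_{U_i}\Big),\qquad g_0(\xi)=g(\xi)-\bar g(|\xi|).$$
Since $0\le\bar g\le1$, it suffices to solve $DF=g_0$ with $|F|\le2/\lambda$.

Define $w(0)=0$ and, for $|\xi|=n\ge1$,
$$w(\xi)=\frac1{\lambda+n}\Big(\lambda g_0(\xi)+\int_\Gamma w(\xi-\delta_x)\xi(dx)\Big).$$
By induction, $\mathbb Ew(\sum_{i\le n}\delta_{U_i})=0$, and moving one point of $\xi$ changes $w(\xi)$ by at most $1/n$. Indeed, such a move changes $g_0$ by at most $1/n$. It leaves one of the $n$ terms of the integral fixed, and changes each of the others by at most $1/(n-1)$. These two properties imply $|w|\le1$.

We now use the usual interpolation for product measures [cf. Chatterjee (2008)]. Obtain $\eta^s$ from $\eta$ by keeping each point independently with probability $s$, and otherwise replacing it by an independent copy of $U$. Put
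$$J(x,\eta)=\int_0^1\mathbb E[w(\eta^s+\delta_x)-w(\eta^s+\delta_U)]\,ds.$$
Then $|J(x,\eta)|\le1/(|\eta|+1)$ and $\int J(x,\eta)\boldsymbol\lambda(dx)=0$. Moreover,
$$\int_\Gamma J(x,\xi-\delta_x)\xi(dx)=\int_0^1\frac d{ds}\mathbb Ew(\xi^s)\,ds=w(\xi).$$
Hence $F(x,\eta)=\lambda^{-1}[w(\eta)-(|\eta|+1)J(x,\eta)]$ satisfies $|F|\le2/\lambda$ and
$$DF(\xi)=\frac{\lambda+n}\lambda w(\xi)-\frac1\lambda\int_\Gamma w(\xi-\delta_x)\xi(dx)=g_0(\xi).\qquad\square$$

The following example shows that $c_2$ cannot be replaced by $1/\lambda$. Write $\Delta\chi(k)=\chi(k+1)-\chi(k)$ and $C=(N-\lambda)^2-N$. For bounded $\chi$,
$$\mathbb E\Delta^2\chi(N)=\lambda^{-2}\,\mathbb E[\chi(N)C].\tag{3.7}$$
Also, $\mathbb EC=0$. As $\lambda\to\infty$, the variables $C/\lambda$ are bounded in $L^2$ and converge in law to $Y^2-1$, where $Y$ is standard normal. With $\gamma=1/\sqrt{2\pi e}$, we have $\mathbb E[Y^2-1;|Y|>1]=2\gamma$ and $\mathbb E|Y^2-1|=4\gamma$.

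COUNTEREXAMPLE 3.5. Let $\Gamma=[0,1]\cup\{2\}$, $\rho_0(x,y)=|x-y|\wedge1$ and $A_\alpha=\{\alpha\}$. Take $\Xi=\Pi+I\delta_2$, where $\Pi$ is a Poisson process of rate $\lambda-p$ on $[0,1]$ and $I$ is an independent indicator with mean $p$. Then $\Xi$ is locally dependent, $b_1=p^2$ and $b_2=0$. Under the obvious coupling, the integral in (3.3) is also $p^2$.

Put $\chi(n)=1$ if $|n-\lambda|>\sqrt\lambda$, and $\chi(n)=1/(n\vee1)$ otherwise. Let
$$g(\xi)=\chi(|\xi|)-\frac{\mathbb 1_{\{\xi(\{2\})=1\}}}{|\xi|\vee1}.$$
This function takes values in $[0,1]$. At two configurations of size $n$ it differs by at most $1/n$, and it differs only if their $\rho_1$ distance is at least $1/n$. Thus $g\in\mathcal F$. Expanding the Poisson probabilities at the site 2 as $p\to0$ gives
$$\begin{aligned}\mathrm{Po}(\boldsymbol\lambda)(g)-\mathbb Eg(\Xi)&=\frac{p^2}2\,\mathbb E[g(\Pi+2\delta_2)-2g(\Pi+\delta_2)+g(\Pi)]+O(p^3)\\&=p^2\Big(\frac12\mathbb E\Delta^2\chi(N)+\mathbb E\frac1{N+1}\Big)+o(p^2).\end{aligned}$$
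By (3.7), $\lambda$ times the last bracket tends to $\gamma+1$ as $\lambda\to\infty$.

Let $c^*(\lambda)$ be the smallest number that can replace $c_2$ in (3.5) for all carrier spaces and all locally dependent processes with $\mathbb E|\Xi|=\lambda$. We have shown that
$$1+\frac1{\sqrt{2\pi e}}\le\liminf_{\lambda\to\infty}\lambda c^*(\lambda)\le\limsup_{\lambda\to\infty}\lambda c^*(\lambda)\le2.\tag{3.8}$$
We do not know whether the lower bound is the true limit.

In the same example $b\le2p^2$, and the total variation distance in (3.6) is $p^2\mathbb E|C|/(4\lambda^2)+o(p^2)$. So the order $1/\lambda$ in Theorem 3.4 is also best possible.

**4. Marked trials.** Let $I_i$, $i\in\mathcal I$, be countably many indicators with means $p_i$, where $\lambda=\sum_ip_i\in(0,\infty)$. Let $\mathcal U_i$ be independent $\Gamma$-valued marks with laws $\mu_i$, independent of the indicators. Put $\mathcal M=\sum_iI_i\delta_{\mathcal U_i}$ and $\boldsymbol\lambda=\sum_ip_i\mu_i$. For each $i$, choose $A_i\subset\mathcal I$ containing $i$. Let $(J_{ji})_j$ be coupled to $(I_j)_j$, independently of the marks, and have the law of $(I_j)_j$ given $I_i=1$.

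THEOREM 4.1. *We have*
$$\rho_2(\mathcal L\mathcal M,\mathrm{Po}(\boldsymbol\lambda))\le c_2\sum_i\Big(\sum_{j\in A_i}p_ip_j+\sum_{j\in A_i\setminus\{i\}}\mathbb EI_iI_j\Big)+\min\{\varepsilon_1,\varepsilon_2\},$$
*where*
$$\varepsilon_1=c_1\sum_i\mathbb E|\mathbb E(I_i\mid I_j,\ j\notin A_i)-p_i|,\qquad\varepsilon_2=c_2\sum_ip_i\sum_{j\notin A_i}\mathbb E|J_{ji}-I_j|.$$

PROOF. Let $F_i(\eta)=\int F_g(x,\eta)\mu_i(dx)$, which is bounded by $c_1$ and is $c_2$-Lipschitz. By the independence of the marks,
$$\mathbb Eg(\mathcal M)-\mathrm{Po}(\boldsymbol\lambda)(g)=\sum_i\mathbb E[p_iF_i(\mathcal M)-I_iF_i(\mathcal M-I_i\delta_{\mathcal U_i})].\tag{4.1}$$
Replacing both arguments of $F_i$ by $\mathcal M^{(i)}=\sum_{j\notin A_i}I_j\delta_{\mathcal U_j}$ costs at most the first term of the bound. What remains is $\sum_i\mathbb E[(p_i-I_i)F_i(\mathcal M^{(i)})]$. Conditioning on $(I_j,\mathcal U_j)_{j\notin A_i}$ bounds this by $\varepsilon_1$. Conditioning instead on $I_i=1$ bounds it by $\varepsilon_2$. □

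The indicators are *negatively related* if the couplings can be chosen with $J_{ji}\le I_j$ for all $j\ne i$, and *positively related* if they can be chosen with $J_{ji}\ge I_j$. In either case, taking $A_i=\{i\}$ gives $\varepsilon_2=c_2|\sum_{i\ne j}\operatorname{Cov}(I_i,I_j)|$. We obtain the process version of the bounds in Barbour, Holst and Janson (1992).

COROLLARY 4.2. *For negatively related indicators,*
$$\rho_2(\mathcal L\mathcal M,\mathrm{Po}(\boldsymbol\lambda))\le c_2(\lambda-\operatorname{Var}|\mathcal M|).$$
*For positively related indicators,*
$$\rho_2(\mathcal L\mathcal M,\mathrm{Po}(\boldsymbol\lambda))\le c_2\Big(\operatorname{Var}|\mathcal M|-\lambda+2\sum_ip_i^2\Big).$$

For independent indicators the bound is $c_2\sum p_i^2$. Barbour and Hall (1984) proved the lower bound $\frac1{32}(1\wedge\lambda^{-1})\sum p_i^2$ for the number of points, so $c_2$ has the right order for every $\lambda$. For the number of points the asymptotic constant is $1/\sqrt{2\pi e}$ [Deheuvels and Pfeifer (1986)]. The next theorem shows that, in the worst case, the locations add exactly 1 to it.

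THEOREM 4.3. *Suppose the indicators are independent. As $\lambda\to\infty$ and $p_*=\max_ip_i\to0$,*
$$\rho_2(\mathcal L\mathcal M,\mathrm{Po}(\boldsymbol\lambda))\le\Big(1+\frac1{\sqrt{2\pi e}}+o(1)\Big)\frac1\lambda\sum_ip_i^2,$$
*uniformly in the carrier space and the marks. The constant cannot be reduced.*

PROOF. Take $A_i=\{i\}$ and $\lambda>3$. The right side of (4.1) equals
$$\sum_ip_i^2\iint\mathbb E[F_g(x,\mathcal M^{(i)}+\delta_y)-F_g(x,\mathcal M^{(i)})]\,\mu_i(dx)\mu_i(dy).$$
By Lemma 2.1, (2.7) and the bounds on $e_m$, the expectation differs from $\mathbb E\Phi_{x,y}(\mathcal M^{(i)})$ by at most $\ell_0+\epsilon/\lambda=(1+o(1))/\lambda$. It remains to show that $|\mathbb E\Phi_{x,y}(\mathcal M^{(i)})|\le(\gamma+o(1))/\lambda$, uniformly in $g$, $i$, $x$ and $y$.

By (2.5) and $\omega_m\le1/\lambda$, the function $(\lambda\Phi_{x,y}+1)/2$ belongs to $\mathcal F$. Also,
$$\rho_2(\mathcal L\mathcal M^{(i)},\mathrm{Po}(\boldsymbol\lambda))\le p_i+c_2\sum_jp_j^2\le4p_*.$$
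We may therefore replace $\mathcal M^{(i)}$ by $\Pi\sim\mathrm{Po}(\boldsymbol\lambda)$ at a cost of at most $8p_*/\lambda$. By (2.5) again, replacing $x,y$ by $U_1,U_2$ then costs at most $3\lambda^{-1}\mathbb E(N+1)^{-1}\le3/\lambda^2$.

After these replacements, given $|\Pi|$, each $a_k$ in $\Phi$ has mean $\bar g(k)$, with $\bar g$ as in the proof of Theorem 3.4. Hence $\mathbb E\Phi_{U_1,U_2}(\Pi)=\mathbb E\Delta f(N+1)$, where
$$f(n+1)=v_n\sum_{k\le n}\pi_k\bar g(k)-u_n\sum_{k>n}\pi_k\bar g(k),\qquad f(0)=0.$$
This $f$ is bounded and solves $\lambda f(k+1)-kf(k)=\bar g(k)-\mathbb E\bar g(N)$. Taking second differences gives
$$\Delta^2\bar g(k)=\lambda\Delta^2f(k+1)-k\Delta^2f(k)-2\Delta f(k+1).$$
At $k=N$, the first two terms on the right cancel in expectation. Since $0\le\bar g\le1$ and $\mathbb EC=0$, (3.7) gives
$$|\mathbb E\Delta f(N+1)|=\frac{|\mathbb E[\bar g(N)C]|}{2\lambda^2}\le\frac{\mathbb E|C|}{4\lambda^2}=\frac{\gamma+o(1)}\lambda.$$

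For sharpness, replace $\Pi$ in Counterexample 3.5 by $n$ independent trials with success probability $(\lambda-p)/n$ and uniform marks. The mean measure is unchanged. As $n\to\infty$, the process converges to $\Xi$ in total variation and $\sum p_i^2\to p^2$. □

**5. Applications.** We revisit the three examples of Chen and Xia (2004), with $\rho_0(x,y)=|x-y|\wedge1$. No inverse moments have to be estimated.

5.1. *Hard-core process.* Start with a Poisson process of constant intensity $\nu$ on a compact set $\Gamma\subset\mathbb R^d$ of positive volume. Matérn's process $\Xi$ consists of those points with no other point at distance less than $r$. Let $\boldsymbol\lambda$ be its mean measure, and let $\vartheta$ be $\nu$ times the volume of a ball of radius $2r$.

THEOREM 5.1. *We have $d_2(\mathcal L\Xi,\mathrm{Po}(\boldsymbol\lambda))\le2\lambda c_2\vartheta\le6\vartheta$.*

PROOF. Let $A_\alpha=\{\beta\in\Gamma:|\beta-\alpha|<2r\}$. The Palm process at $\alpha$ is obtained by clearing the underlying Poisson process from the open $r$-ball about $\alpha$ and inserting $\alpha$. This does not affect $\Xi^{(\alpha)}$, so $\Xi$ is locally dependent. Both $\Xi$ and $\Xi_\alpha-\delta_\alpha$ are contained in the underlying Poisson process, so $b_1,b_2\le\vartheta\lambda$. Now apply Corollary 3.2. □

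For small $\vartheta$ and large $\lambda$, this bound is about $4\vartheta$, whereas that of Chen and Xia [(2004), Theorem 5.1] is about $28\vartheta$.

5.2. *Occupancy.* Place $s$ balls independently in $n$ urns, according to any common distribution, and let $X_i$ be the content of urn $i$. Put $\Xi=\sum_i\mathbb 1_{\{X_i\le m\}}\delta_{i/n}$, and assume $\mathbb E|\Xi|>0$. Let $\boldsymbol\lambda'$ spread the mass $\mathbb P(X_i\le m)$ uniformly over $((i-1)/n,i/n]$.

THEOREM 5.2. *We have*
$$d_2(\mathcal L\Xi,\mathrm{Po}(\boldsymbol\lambda'))\le\frac1{2n}+3\Big(1-\frac{\operatorname{Var}|\Xi|}{\mathbb E|\Xi|}\Big).$$

PROOF. The indicators are negatively related [Barbour, Holst and Janson (1992), page 122], so Corollary 4.2 applies. Spreading the points of the approximating Poisson process over their intervals moves each by $1/(2n)$ on average. □

In particular, inequality (5.3) of Chen and Xia (2004) holds with their constant $C$ replaced by 3. Their constant grows exponentially in $s$ times the square of the largest urn probability, and requires that probability to be less than $1/3$.

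5.3. *Palindromes in DNA.* Consider a sequence of independent, identically distributed bases. Let $I_i$ indicate a palindrome of length at least $2L$ at the $i$th of the $n$ possible centers. Put $\Xi=\sum_iI_i\delta_{i/n}$ and $A_i=\{j:|j-i|<2L\}$. Then $I_i$ is independent of $(I_j)_{j\notin A_i}$. Theorem 4.1 and the spreading argument above give:

THEOREM 5.3. *With $b_1=\sum_i\sum_{j\in A_i}p_ip_j$ and $b_2=\sum_i\sum_{j\in A_i\setminus\{i\}}\mathbb EI_iI_j$,*
$$d_2(\mathcal L\Xi,\mathrm{Po}(\lambda\,dx))\le\frac3\lambda(b_1+b_2)+\frac1{2n}.$$

The corresponding inequality in Chen and Xia [(2004), Theorem 5.3] has 26 in place of 3. It also assumes $4\le L\le n/500$ and equal probabilities for complementary bases, neither of which is needed here.
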